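\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title[The scale formula for Weyl-transitive groups]{A short proof of the scale formula for Weyl-transitive automorphism groups of buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22D05, 20E42, 20F55, 20F65}
\keywords{scale function, tidy subgroups, buildings, straight elements}

\begin{abstract}
Baumgartner, Parkinson and Ramagge proved that every element of a closed, Weyl-transitive group of automorphisms of a locally finite building has the stabilizer of a simplex among its tidy subgroups. They computed the scale from such a simplex, and recognised these simplices by the Weyl distance to their images. We give a short proof of these results that starts from the definition of the scale as a minimum and needs none of the structure theory of tidy subgroups. An example shows that the interior of a simplex with tidy stabilizer may miss every axis of the element.
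\end{abstract}

\maketitle

\section{Introduction}

The scale of an element of a totally disconnected, locally compact group, introduced by Willis~\cite{Wi94,Wi01}, is a minimum taken over all compact open subgroups. The subgroups that attain it are called tidy. One seldom knows all compact open subgroups, so both notions are hard to make explicit; see~\cite{Gl} for $p$-adic Lie groups.

For groups acting Weyl-transitively on locally finite buildings, the problem was solved by Baumgartner, Parkinson and Ramagge~\cite{BPR}. The simplex that carries a generic point of an axis has tidy stabilizer, and the scale is the product of the thicknesses of the walls between this simplex and its image \cite[Theorem~4.7]{BPR}. Moreover, a simplex has tidy stabilizer precisely when its Weyl displacement is straight in a suitable sense \cite[Theorem~5.5]{BPR}. More recently, Reid~\cite{Re} showed for general proper actions on $\mathsf{CAT}(0)$ spaces with open stabilizers that the fixator of a long enough segment of an axis is tidy. That result uses Willis' structure theory and does not produce the stabilizer of a simplex.

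This note gives a single short proof of the two theorems of~\cite{BPR}, which together form Theorem~\ref{thm:main}. The original arguments use an index formula obtained from projections, M\"oller's criterion for tidiness~\cite{Mo}, an apartment containing an entire axis~\cite{CH}, a counting theorem from~\cite{APV}, and a surgery on galleries. We need none of these. One period of an axis is copied into the Coxeter complex, where its displacement is seen to be straight (Proposition~\ref{prop:axis}). Everything about the scale then comes from the two cases of equality in the chain~\eqref{eq:chain}. Only textbook facts about buildings and $\mathsf{CAT}(0)$ spaces are assumed.

\section{The scale and the growth of indices}

Let $G$ be a totally disconnected, locally compact group. For a compact open subgroup $U$ and $g\in G$ put
\[
m_U(g):=|gUg^{-1}:gUg^{-1}\cap U|=|U:U\cap g^{-1}Ug|\,.
\]
This is the number of right cosets $Uh$ in $UgU$. As in~\cite{BPR}, the \emph{scale} of $g$ is $s(g):=\min_U m_U(g)$, and $U$ is \emph{tidy for $g$} if it attains the minimum.

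\begin{lemma}\label{lem:index}
Let $U$ and $V$ be compact open subgroups of $G$.
\begin{enumerate}
\item The product $(Ug_1U)\cdots(Ug_nU)$ consists of at most $m_U(g_1)\cdots m_U(g_n)$ right cosets of $U$. In particular, $m_U(gh)\le m_U(g)\,m_U(h)$.
\item There is a constant $K$ with $m_U(g)\le K\,m_V(g)$ for all $g\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y=YU=\bigcup_i Uy_i$ and $UhU=\bigcup_j Uh_j$, then $Y\cdot UhU=\bigcup_{i,j}Uy_ih_j$. Now (1) follows by induction. For (2), apply the inequality $|A:A\cap C|\le|A:A\cap B|\,|B:B\cap C|$ along the sequence $gUg^{-1}$, $gVg^{-1}$, $V$, $U$.
\end{proof}

By part (1) and Fekete's lemma we may define
\[
\sigma(g):=\lim_{n\to\infty}m_U(g^n)^{1/n}=\inf_{n\ge1}m_U(g^n)^{1/n}\,.
\]
By part (2) this number does not depend on $U$. Taking $n=1$ we obtain
\begin{equation}\label{eq:sandwich}
\sigma(g)\le s(g)\le m_U(g)\qquad\text{for every }U.
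\end{equation}
The idea of studying this limit is due to M\"oller~\cite{Mo}, who deduced from Willis' theory that it always equals $s(g)$. We use only~\eqref{eq:sandwich}. For our groups the equality will come out of the proof.

\section{Buildings and the Davis realisation}

From now on $(\Delta,\delta)$ is a locally finite building of type $(W,S)$, with $S$ finite, and $G$ is a closed group of type-preserving automorphisms of $\Delta$. We assume that $G$ is \emph{Weyl-transitive}, that is, transitive on the pairs of chambers at each given Weyl distance. Every chamber then has the same number $q_s$ of $s$-adjacent chambers. The building is \emph{thick} if all $q_s\ge2$; we assume this only where we say so.

A \emph{simplex of cotype $I$} is identified with its residue, which has type $I$ with $W_I$ finite. Stabilizers of simplices are compact and open in $G$. The following facts are standard \cite[Chapters~2 and~5]{AB}.

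\begin{itemize}
\item[(B1)] If $w=s_1\cdots s_k$ is reduced, there are $q_w:=q_{s_1}\cdots q_{s_k}$ chambers at Weyl distance $w$ from a given chamber. By the deletion condition, $q_{uv}\le q_uq_v$. Equality holds if $\ell(uv)=\ell(u)+\ell(v)$, and in a thick building only then.
\item[(B2)] If $\delta(c,c'')=uv$, then some chamber $c'$ has $\delta(c,c')=u$ and $\delta(c',c'')=v$. The converse holds if $\ell(uv)=\ell(u)+\ell(v)$.
\item[(B3)] Let $a,b$ be simplices of cotype $I$. The Weyl distances from the chambers of $a$ to those of $b$ fill a double coset of $W_I$, and those from one chamber of $a$ fill a left coset. The double coset has a unique shortest element $w=:\delta(a,b)$, and $\ell(uw)=\ell(u)+\ell(w)=\ell(wu)$ for $u\in W_I$.
\end{itemize}

In the situation of (B3), a shortest gallery from $a$ to $b$ crosses exactly the walls that separate them, once each. So the product $q(a,b)$ of the thicknesses of these walls is $q_w$. The simplices are \emph{aligned} if $\proj_a(b)=a$ and $\proj_b(a)=b$. Now $\proj_a(b)$ consists of the chambers of $a$ at Weyl distance $w$ from some chamber of $b$, so it equals $a$ if and only if $W_IwW_I=wW_I$. Hence \emph{$a$ and $b$ are aligned if and only if $w$ normalises $W_I$}. By the length formula in (B3), this is also equivalent to $wIw^{-1}=I$.

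\begin{definition}[\cite{BPR}]
An element $w\in W$ is \emph{straight} if $\ell(w^n)=n\,\ell(w)$ for all $n\ge1$. It is \emph{$I$-straight} if in addition it is shortest in $W_IwW_I$ and $wIw^{-1}=I$.
\end{definition}

Next we recall the Davis realisation \cite[Chapter~12]{AB}. The Davis complex $\Sigma$ of $W$ is a piecewise Euclidean $\mathsf{CAT}(0)$ complex with vertex set $W$. Its cells are the Coxeter polytopes spanned by the cosets $uW_J$ with $W_J$ finite. The group $W$ acts properly, with a compact chamber $Z$ as strict fundamental domain, and the stabilizer of $z\in Z$ is $W_{S(z)}$ for some $S(z)\subseteq S$. The fixed set of a reflection $r$ is its \emph{wall}. It separates $Z$ from $wZ$ if and only if $\ell(rw)<\ell(w)$, and there are $\ell(w)$ such walls.

The Davis realisation $X$ of $\Delta$ consists of the points $[c,z]$ with $c\in\Delta$ and $z\in Z$, where $[c,z]=[c',z]$ if $\delta(c,c')\in W_{S(z)}$. The chambers containing $[c,z]$ form a simplex of cotype $S(z)$, its \emph{carrier}. The space $X$ is $\mathsf{CAT}(0)$, its apartments are convex copies of $\Sigma$, and
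\begin{equation}\label{eq:displacement}
d\bigl([c,z],\,g.[c,z]\bigr)=d\bigl(z,\,\delta(c,g.c)z\bigr)\,.
\end{equation}

We need one property of walls. It is known \cite[Lemma~3.4]{No}, and we include a proof.

\begin{lemma}\label{lem:wall}
A wall that contains two points of a geodesic in $\Sigma$ contains the whole geodesic.
\end{lemma}

\begin{proof}
Let $M$ be the wall of $r$, let $p\in M$, and let $F$ be the cell with $p$ in its relative interior. Then $r$ acts on $F$, and on every cell containing $F$, as a Euclidean reflection. Its direction is parallel to $F$, because $r$ moves the vertices of $F$. The tangent cones of these cells at $p$ are therefore invariant under translation in this direction. They glue to a metric product $\mathbb R\times Y$, in which $M$ corresponds to $\{0\}\times Y$. A small ball about $p$ is isometric to a ball about the apex of this cone \cite[I.7.39]{BH}, and along a geodesic in $\mathbb R\times Y$ the first coordinate is an affine function. So a geodesic through $p$ either stays in $M$ near $p$ or crosses $M$ at $p$.

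As $M$ is closed and convex, the times at which a geodesic lies in $M$ form a closed interval. If this interval has two points, the alternative just proved shows that it is also open in the domain of the geodesic.
\end{proof}

\section{Existence of a simplex with straight displacement}

Following~\cite{BPR}, we look for our simplex at a generic point of an axis.

\begin{definition}
A point $x\in X$ is \emph{generic for $g$} if $g.x=x$, or if $x$ lies on an axis of $g$ and all points of that axis near $x$ have the same carrier.
\end{definition}

The carriers of generic points are the simplices considered in \cite[Theorem~4.7]{BPR}. There the second condition is phrased by asking that no wall separate points of an open interval of the axis. This means the same, by the alternative in the proof of Lemma~\ref{lem:wall}.

\begin{lemma}\label{lem:generic}
Every $g\in G$ has a generic point.
\end{lemma}

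\begin{proof}
Since $W$ acts properly and $Z$ is compact, only finitely many values of $\delta(c,g.c)$ allow~\eqref{eq:displacement} to fall below a given bound. Each of them gives a continuous function on $Z$. So the displacement of $g$ attains its minimum, and $g$ has a fixed point or an axis \cite[II.6.8]{BH}. In the second case choose a point $x$ of the axis that lies in as few chambers as possible. The chambers form a locally finite family of closed sets, so points near $x$ lie only in chambers containing $x$. Those on the axis therefore have the same carrier as $x$.
\end{proof}

That the minimum is attained is a special case of Bridson's theorem~\cite{Br}; compare also the proof of \cite[Proposition~3.4]{Ma}. For elements of a Coxeter group, the last two paragraphs of the next proof are due to Marquis \cite[Lemmas~4.3 and~4.5]{Ma}. We reduce to that situation by the familiar device of gluing segments into a local geodesic.

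\begin{prop}\label{prop:axis}
Let $a$ be the carrier of a generic point $x$ for $g$, and let $I$ be its cotype. Then $w:=\delta(a,g.a)$ is $I$-straight.
\end{prop}

\begin{proof}
If $g.x=x$ then $w=1$. Otherwise let $\gamma$ be the axis, with $\gamma(0)=x$ and $g.\gamma(t)=\gamma(t+\tau)$. Choose $0<\varepsilon<\tau/2$ such that $\gamma(t)$ has carrier $a$ for $|t|<\varepsilon$, and chambers $c\in a$ and $c'\in g.a$ with $\delta(c,c')=w$. For $|t|<\varepsilon$ write $\gamma(t)=[c,z_t]$. Then
\[
\gamma(t+\tau)=[g.c,z_t]=[c',z_t]\,,
\]
since $g.c$ and $c'$ both belong to the carrier $g.a$ of this point. Identify an apartment containing $c$ and $c'$ with $\Sigma$, so that they become $Z$ and $wZ$. By convexity it contains $\gamma(t)$ for $-\varepsilon<t<\tau+\varepsilon$, and there $\gamma(t+\tau)=w\gamma(t)$ for $|t|<\varepsilon$. The translates of this segment by the powers of $w$ thus fit together to a local geodesic $\eta\colon\mathbb R\to\Sigma$ with $\eta(i\tau)=w^iz_0$. As $\Sigma$ is $\mathsf{CAT}(0)$, it is a geodesic \cite[II.1.4]{BH}.

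Each element of $I$ fixes all the points $z_t$. By Lemma~\ref{lem:wall} it fixes $\eta$, and in particular $wz_0$. Hence $W_I\subseteq wW_Iw^{-1}$. These groups are finite, so $w$ normalises $W_I$.

The reflections fixing $z_0$ or $wz_0$ thus lie in $W_I$, and by (B3) their walls do not separate $Z$ from $wZ$. So a wall separating $w^iZ$ from $w^{i+1}Z$ meets $\eta$ strictly between $w^iz_0$ and $w^{i+1}z_0$, and does not contain $\eta$. By Lemma~\ref{lem:wall} it meets $\eta$ only once, and so it determines $i$. The $n\,\ell(w)$ walls obtained for $0\le i<n$ are therefore distinct, and each separates $Z$ from $w^nZ$. Hence $\ell(w^n)=n\,\ell(w)$.
\end{proof}

\section{Straight displacements and tidy stabilizers}

Fix $g\in G$, a simplex $a$ of cotype $I$ and a chamber $c\in a$. Put
\[
w:=\delta(a,g.a),\qquad P:=G_a,\qquad B:=G_c,\qquad C(v):=\{h\in G:\delta(c,h.c)=v\}\,,
\]
and let $C(Y):=\bigcup_{v\in Y}C(v)$ for $Y\subseteq W$. Thus $P=C(W_I)$, and $P$ is transitive on the chambers of $a$. By Weyl-transitivity $C(v)$ is a single double coset of $B$. By (B1) it consists of $q_v$ left cosets of $B$, and also of $q_v$ right cosets, because $C(v)^{-1}=C(v^{-1})$. Fact (B2) says that
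\begin{equation}\label{eq:product}
C(uv)\subseteq C(u)C(v),\quad\text{with equality if }\ell(uv)=\ell(u)+\ell(v).
\end{equation}
There are $p,p'\in P$ with $\delta(p.c,\,gp'.c)=w$, so $PgP$ meets $C(w)$. Together with (B3) this gives
\begin{equation}\label{eq:cosets}
PgP=PC(w)P,\qquad PC(w)=C(W_Iw),\qquad C(w)P=C(wW_I)\,.
\end{equation}

Instead of a formula for $m_P(g)$, a lower bound will do.

\begin{lemma}\label{lem:lower}
We have $q_w\le m_P(g)$, with equality if and only if $w$ normalises $W_I$.
\end{lemma}

\begin{proof}
The set $PC(w)=C(W_Iw)$ consists of $\sum_{u\in W_I}q_uq_w=|P:B|\,q_w$ right cosets of $B$, hence of $q_w$ right cosets of $P$. It is contained in $PgP=PC(w)P$. The two sets are equal if and only if $C(w)P\subseteq PC(w)$, which by~\eqref{eq:cosets} means $wW_I\subseteq W_Iw$.
\end{proof}

The next proposition treats both directions of the criterion for tidiness at once. The product of double cosets in its first case is computed as in \cite[Proposition~5.4]{BPR}. The identity $Pg^nP=(PgP)^n$ in its second case is a known property of tidy subgroups~\cite{Wi94,Mo}, obtained here by counting.

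\begin{prop}\label{prop:chain}
If $w$ is $I$-straight, then $\sigma(g)=q_w=m_P(g)$. Conversely, if $\Delta$ is thick and $\sigma(g)=m_P(g)$, then $w$ is $I$-straight.
\end{prop}

\begin{proof}
We first show that either hypothesis implies
\begin{equation}\label{eq:powers}
C(w^n)\subseteq Pg^nP\qquad\text{for all }n\ge1.
\end{equation}
If $w$ is $I$-straight, then $C(w)P=PC(w)$ and $C(w)^n=C(w^n)$, so that $g^n\in(PC(w)P)^n=PC(w^n)P$. This gives~\eqref{eq:powers}, as $C(w^n)$ lies in one double coset of $P$.

If $\sigma(g)=m_P(g)$, then $m_P(g^n)\ge\sigma(g)^n=m_P(g)^n$. By Lemma~\ref{lem:index}(1), the subset $Pg^nP$ of $(PgP)^n$ is then all of it. Hence $C(w^n)\subseteq C(w)^n\subseteq(PgP)^n=Pg^nP$.

Now choose $h_n\in C(w^n)$. By~\eqref{eq:powers} we have $m_P(g^n)=m_P(h_n)$, and by Lemma~\ref{lem:index}(2) this is within a constant factor of $m_B(h_n)=q_{w^n}$. The sequence $q_{w^n}$ is submultiplicative, so
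\begin{equation}\label{eq:chain}
\sigma(g)=\inf_{n\ge1}\,(q_{w^n})^{1/n}\ \le\ q_w\ \le\ m_P(g)\,.
\end{equation}
By (B1), the first inequality is an equality if $w$ is straight, and in a thick building only then. By Lemma~\ref{lem:lower}, the second is an equality exactly when $w$ normalises $W_I$. Both claims follow.
\end{proof}

We can now prove Theorems~4.7 and~5.5 of~\cite{BPR}.

\begin{theorem}\label{thm:main}
Let $G$ be a closed, Weyl-transitive group of type-preserving automorphisms of a locally finite building $\Delta$, and let $g\in G$.
\begin{enumerate}
\item There are generic points for $g$. If $a$ is the carrier of any one of them, then $G_a$ is tidy for $g$, the simplices $g^n.a$ and $a$ are aligned for all $n\in\mathbb Z$, and
\[
s(g)=q(a,g.a)\,.
\]
\item The same conclusions hold for every simplex $a$ of cotype $I$ such that $\delta(a,g.a)$ is $I$-straight. If $\Delta$ is thick, no other simplex has a stabilizer that is tidy for $g$.
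\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $w=\delta(a,g.a)$ is $I$-straight. By Proposition~\ref{prop:chain} and~\eqref{eq:sandwich}, the group $G_a$ is tidy for $g$ and $s(g)=\sigma(g)=q_w=q(a,g.a)$. For $n\ge1$, the inclusion~\eqref{eq:powers} shows that $\delta(a,g^n.a)\in W_Iw^nW_I$. This element normalises $W_I$, so $a$ and $g^n.a$ are aligned. Applying $g^{-n}$ settles the negative exponents.

Part (1) now follows from Lemma~\ref{lem:generic} and Proposition~\ref{prop:axis}. In particular $s(g)=\sigma(g)$ for every $g$. So a tidy stabilizer $P$ satisfies $m_P(g)=\sigma(g)$, and Proposition~\ref{prop:chain} completes the proof of (2).
\end{proof}

\begin{remark}
The proofs of \cite[Lemma~4.5 and Proposition~5.4]{BPR} use the inequality $q(a,g^n.a)\le q(a,g.a)^n$ before alignment has been established. It does not hold for arbitrary simplices. For a vertex on the axis of a translation by two edges in a $(q+1)$-regular tree, the two sides are $q^{2n-1}$ and $q^n$. The argument above does not need it.
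\end{remark}

\section{Position of simplices with tidy stabilizer}

A converse to Theorem~\ref{thm:main}(1) is stated in \cite[Theorem~6.1]{BPR}: if $G_a$ is tidy for a hyperbolic element $g$, then some axis of $g$ meets the interior of $a$. We have not reproved this statement, because it fails in general.

\begin{example}
Let $\Delta$ be thick of type $\widetilde C_2$, for instance with $G=\mathrm{Sp}_4(\mathbb Q_p)/\{\pm1\}$. Up to scaling, $\Sigma$ is the Euclidean plane and $Z$ is the triangle $x\ge0$, $y\ge0$, $x+y\le1$. The walls are the lines $x=k$, $y=k$ and $x\pm y=2k+1$ with $k\in\mathbb Z$. Let $s_0,s_1,s_2$ be the reflections in $x=0$, $x+y=1$ and $y=0$. The element $w=s_0s_1s_2$ acts by
\[
w(x,y)=(-1-y,\;1-x)\,.
\]
So $w^{2n}$ is the translation by $(-2n,2n)$. It moves $Z$ across $2n$ walls in each of three directions, whence $\ell(w^{2n})=6n$. Thus $w$ is straight.

Choose a chamber $c$ and $g\in G$ with $\delta(c,g.c)=w$. By Theorem~\ref{thm:main}(2), the group $G_c$ is tidy for $g$ and $s(g)=q_w>1$. In particular $g$ fixes no point, and so it is hyperbolic. By~\eqref{eq:displacement}, it moves the point $[c,(x,y)]$ through the distance $\sqrt{2+2(x+y)^2}$. On $Z$ this is smallest only at the vertex $(0,0)$. The points of an axis have minimal displacement, so no axis of $g$ meets the interior of $c$.
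\end{example}

\section{Applications}

The descriptions of the scale in \cite[Theorem~4.8 and Corollary~7.3]{BPR} follow directly.

\begin{corollary}
Let $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The scale of $g$ is the least value of $q(a,g.a)$ over the simplices $a$ aligned with $g.a$. Every such simplex attaining this value has tidy stabilizer.
\item The set of values of the scale on $G$ is $\{q_w: w\in W\text{ is straight}\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $a$ is aligned with $g.a$, then $q(a,g.a)=m_{G_a}(g)\ge s(g)$ by Lemma~\ref{lem:lower}. Equality occurs for some $a$ by Theorem~\ref{thm:main}(1), which proves (1). By that theorem and Proposition~\ref{prop:axis}, every value of the scale is $q_w$ for some straight $w$. Conversely, if $w$ is straight and $g\in C(w)$, then Theorem~\ref{thm:main}(2) with $a=\{c\}$ gives $s(g)=q_w$.
\end{proof}

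\end{document}
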